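\documentclass[12pt]{llncs}
\usepackage{amsmath,amssymb,fullpage,mathptmx,tikz}

\begin{document}
\title{Robinson's boards suffice to implement\\ effectively closed 1D subshifts in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\thispagestyle{plain}

\begin{abstract}
We give a short self-contained proof that every effectively closed one-dimensional subshift can be implemented by a two-dimensional local rule. We take Robinson's classical construction and shift its rows back and forth, so that the letters to be checked come to the computations by themselves. No fixed point is needed, and the computations never communicate with each other.
\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite alphabets. An \emph{$A$-configuration} is a map $\mathbb{Z}^2\to A$. A \emph{local rule} $R$ is a list of prohibited $M\times M$ patterns, for some $M$, and a configuration \emph{satisfies} $R$ if it avoids all of them. Suppose that $R$ prohibits vertical neighbors with different images under a map $\pi\colon A\to B$. If a configuration satisfies $R$, then all rows of its $\pi$-image are equal to one sequence in $B^{\mathbb{Z}}$. We write $L(A,B,R,\pi)$ for the set of sequences that arise in this way.

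A \emph{cylinder} in $B^{\mathbb{Z}}$ is a set defined by prescribing finitely many letters. An \emph{effectively closed subshift} is a shift-invariant subset of $B^{\mathbb{Z}}$ whose complement is the union of a computably enumerable family of cylinders. Equivalently, it is the set of sequences with no factor in some enumerable set $F$ of \emph{forbidden words}. (To get $F$, split each cylinder into finitely many cylinders that prescribe a block of consecutive letters.)

\begin{theorem}[Durand--Romashchenko--Shen~\cite{drs}, Aubrun--Sablik~\cite{as}]\label{main}
Every set $L(A,B,R,\pi)$ is an effectively closed subshift. Conversely, every effectively closed subshift $S\subset B^{\mathbb{Z}}$ equals $L(A,B,R,\pi)$ for some $A$, $R$ and $\pi$.
\end{theorem}

The first claim is routine. Forbid a word $w$ if, for some $N\ge|w|$, no filling of $[-N,N]^2$ without prohibited patterns has $w$ in row $0$ of its $\pi$-image, starting at the origin. These words form an enumerable set, and by compactness the sequences that avoid them are exactly the elements of $L(A,B,R,\pi)$. The rest of the paper proves the second claim.

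Hochman~\cite{hochman} proved that claim with three dimensions in place of two, and asked whether two are enough. Durand, Romashchenko and Shen~\cite{drs,long} answered with a fixed-point tile set whose zoom factor grows and whose macro-tiles hand letters from one level to the next. Their method has recently been developed into a general soficity criterion~\cite{cgpv}. Aubrun and Sablik~\cite{as} use substitution tilings and two kinds of machines, one to list the forbidden words and one to fetch a letter given its address; a related construction appears in~\cite{dls}. The two solutions are compared in~\cite{jac}. Both bring the letters to a computation recursively through the lower levels. Both also need overlapping zones of responsibility, because the hierarchy may split the plane along an infinite line.

Our proof needs neither device. The skeleton, the boards and their free rows (Sections~\ref{sec:skeleton} and~\ref{sec:boards}) are Robinson's~\cite{robinson}, and the simulation of a machine by tiles goes back to Wang~\cite{wang}. We prove what we need about them, so no result on tilings is assumed. The last step (Section~\ref{sec:final}) uses the fact that a locally controlled deformation of the grid preserves finite type. Gangloff and Sablik~\cite{gs} used such deformations for another purpose, block gluing. What we believe to be new is the way the input is delivered, which takes one rule and one lemma on binary digits (Section~\ref{sec:swing}).

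\section{The idea of the construction}

Robinson's tiling consists of red and black squares of all scales. Each red square, called a \emph{board}, runs its own copy of a Turing machine on its \emph{free} rows and columns, those that miss the smaller boards. Let the tape be vertical, and let the input consist of the letters found in the free rows next to the left side of the board.

If the sequence $x$ to be checked is copied vertically, a board sees just one letter many times. If each row is shifted by one position relative to the previous row, the board sees different letters. But free rows are sparse, so most letters are skipped.

The remedy is to shift \emph{back and forth}. We shift by one position at the bottom of a black square and undo this shift at its top. Three observations complete the plan.

\begin{itemize}
\item Between consecutive free rows the shifts almost cancel. A large board receives $x_{z+t}$, for some $z$, in the order $t=0,1,2,1,2,3,2,1,2,3,4,\ldots$ Nothing is skipped, and the order is known in advance.
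\item The total shift is unbounded, so every position $z$ is served by boards of every large size. This remains true if the tiling splits along an infinite line.
\item Finally we slide the rows so that the letters line up vertically again. Now it is the skeleton that swings, and its rules are still local.
\end{itemize}

\section{The skeleton}\label{sec:skeleton}

We put labels from finite sets on the cells, edges and lines of the square grid. Cell $(i,j)$ is $[i,i+1]\times[j,j+1]$, so row $j$ lies between the horizontal lines $j$ and $j+1$. A label on a line is a label repeated on all its edges. The \emph{positive} directions are right and up.

Each line has a \emph{sign} $\pm1$, a \emph{color} (red or black), and a \emph{parity}, which alternates between adjacent parallel lines. Each edge is directed and is \emph{thick} or \emph{thin}. At a vertex, a line \emph{emits} if both its edges point away from the vertex, \emph{absorbs} if both point to it, and \emph{passes} otherwise. The rules are as follows.

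\begin{description}
\item[(S1)] At each vertex either both lines emit (the vertex is a \emph{corner}), or one absorbs and the other passes.
\item[(S2)] Along a line, thickness changes exactly at the corners. At a corner, the thick edge is on the positive side if and only if the perpendicular line has sign $+1$.
\item[(S3)] Where a line of sign $s$ absorbs two thick edges, the passing line has the other color and points in direction $-s$.
\item[(S4)] Odd lines are red and meet each other in corners.
\end{description}

Here is the intended picture (Fig.~\ref{fig}). The integer $2^k(2q+1)$ has \emph{level} $k$ and \emph{sign} $(-1)^q$. A \emph{$k$-interval} is an interval $[2^k(4q+1),\,2^k(4q+3)]$ with $q\in\mathbb{Z}$. Its endpoints have level $k$ and signs $+1$ and $-1$, and its midpoint has level $k+1$. A line whose coordinate has level $k$ is \emph{standard} if
\begin{itemize}
\item it has the sign and parity of its coordinate, and is red for even $k$ and black for odd $k$;
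\item its thick edges form the $k$-intervals;
\item each of its edges points away from the nearest point of level $k$.
\end{itemize}
Such a line passes at points of level less than $k$, emits at points of level $k$, and absorbs at multiples of $2^{k+1}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.36]
\foreach \c in {4,7,8,11}{
  \fill[black!12] (4,\c) rectangle ++(8,1);
  \fill[black!12] (\c,4) rectangle ++(1,8);}
\foreach \a in {4,7,8,11}{\foreach \b in {4,7,8,11}{
  \fill[black!35] (\a,\b) rectangle ++(1,1);}}
\foreach \a in {2,10}{\foreach \b in {2,10}{
  \draw[thick] (\a,\b) rectangle ++(4,4);}}
\draw[thick] (8,16)--(8,8)--(16,8);
\foreach \a in {1,5,9,13}{\foreach \b in {1,5,9,13}{
  \draw[red,very thick] (\a,\b) rectangle ++(2,2);}}
\draw[red,very thick] (4,4) rectangle (12,12);
\foreach \v [count=\j from 0] in {0,0,1,1,1,1,0,0,1,1,2,2,2,2,1,1}{
  \node at (17.3,\j+0.5) {\scriptsize \v};}
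\end{tikzpicture}
\caption{Thick edges of standard lines in $[0,16]^2$. The free rows and columns of the central board are shaded. The numbers are the shifts $H(j)$ of Section~\ref{sec:swing}.}\label{fig}
\end{figure}

\begin{lemma}\label{skeleton}
\textup{(a)} Rules \textup{(S1)--(S4)} hold wherever two standard lines meet.

\textup{(b)} If a labeling of the plane obeys these rules, then for every $m$ we can choose the origin so that all lines with coordinates not divisible by $2^m$ are standard.
\end{lemma}

\begin{proof}
(a) Lines of equal level meet in a corner. Otherwise the line of smaller level $k$ absorbs and the other one passes. This gives (S1), and (S2) and (S4) are clear. The absorbed edges are thick only at the midpoint of a $k$-interval, so in that case the passing line has level $k+1$ and the other color. If the absorbing line has sign $s$, the nearest point where the passing line emits is at distance $2^k$ in direction $s$. This gives (S3).

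(b) We use induction on $m$ and prove in addition that \emph{the lines of level $m$ have the standard color and meet each other in corners}. For $m=0$ this is (S4).

Assume the claim for $m$ and consider a line of level $m$. It emits at the points of level $m$. It passes at the points of smaller level, since the perpendicular line is standard and absorbs there. Between two consecutive corners only the midpoint is left, so the edges point to it from both sides, as they should. By (S2) the segments between corners are alternately thick and thin, so the signs of the perpendicular lines of level $m$ alternate. We make these signs standard by moving the origin by $2^{m+1}$ along one or both axes, if necessary. The lower levels are not disturbed, since they have period $2^{m+1}$. By (S2) the thickness is now standard too, so all lines of level $m$ are standard.

Let $P$ be a vertex with both coordinates of level $m+1$. It is the center of a square whose sides are thick and have level $m$. Apply (S3) at the midpoints of the four sides: the two lines through $P$ have the required color and point out of the square. Between $P$ and the sides they meet only lines of level less than $m$, so they keep their directions. Hence $P$ is a corner.\qed
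\end{proof}

\section{Boards and free rows}\label{sec:boards}

Thick red edges are called \emph{walls}. A wall \emph{faces} the direction given by the sign of its line. An \emph{$n$-board} is a product of two $2n$-intervals. In this section we look at a board in which all lines, including the sides, are standard. The walls there are exactly the boundaries of boards, and they face inwards. The endpoints of a $2n$-interval are multiples of $4^n$, while a $2r$-interval with $r<n$ contains no such multiple. Thus any two boards are nested or disjoint.

Write $j[k]$ for the binary digit of weight $2^k$ in an integer $j\ge0$. Then
\begin{equation}\label{digits}
[j,j+1]\text{ lies in a $k$-interval}\quad\Longleftrightarrow\quad j[k]\ne j[k+1].
\end{equation}
A row or column of a board is \emph{free} if it meets no smaller board inside that board. Let $j$ be the bottom row of an $n$-board. Since $4^n$ divides $j$, it follows from~\eqref{digits} that row $j+c$, where $0\le c<2\cdot4^n$, is free if and only if $c[2r]=c[2r+1]$ for all $r<n$. So there are $2^{n+1}$ free rows, including the bottom and the top one. Number them upwards from $0$. For $b<2^n$,
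\begin{equation}\label{free}
\text{free row number $b$ is row $j+\bar b$,}
\end{equation}
where $\bar b$ is obtained by writing each binary digit of $b$ twice. The same holds for columns.

To recognize free rows and columns locally, we give each cell four bits, one for each direction.

\begin{description}
\item[(F)] If the side of the cell in that direction is a wall, the bit says whether this wall faces the cell. Otherwise the bit is copied from the neighbor in that direction.
\end{description}

Inside a board the bits are uniquely determined: they say whether the first wall seen in each direction faces the cell. A cell is \emph{active} if all four bits say yes. Consider a cell and the smallest board containing it. Along a free row or column the cell sees the walls of this board from inside. Along a row or column that is not free, it sees some smaller board from outside. Therefore \emph{a cell is active exactly when its row and column are both free in the smallest board containing it}.

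\section{Swinging the sequence}\label{sec:swing}

Each cell also carries a letter $d(i,j)\in B$. Let $e_j$ be the sign of horizontal line $j$ if this line is black, and $0$ if it is red. The rule is

\begin{description}
\item[(D)] $d(i,j)=d(i+e_j,\,j-1)$.
\end{description}

If row $0$ carries a sequence $x$, then $d(i,j)=x_{i+h(j)}$, where $h(0)=0$ and $h(j)-h(j-1)=e_j$. Going up through a standard black line of level $k$, we enter a $k$-interval if the sign is $+1$ and leave one if it is $-1$. So if the horizontal lines $1,\ldots,j$ are standard, \eqref{digits} shows that $h(j)$ equals
\[
H(j)=\#\{\,k\text{ odd}:\ j[k]\ne j[k+1]\,\}.
\]
We also need the function
\[
\gamma(b)=\#\{\,r\ge0:\ b[r]\ne b[r+1]\,\},
\]
which is the number of ones in the Gray code of $b$. It takes every value $t\ge0$, namely at the $t$-digit binary number $1010\ldots$

The \emph{input} of a board is the word $u_0u_1\ldots$ formed by the letters of its leftmost column in the free rows, read upwards. The \emph{address} of a board with lower left cell $(i,j)$, where $j>0$, is the integer $i+H(j)$.

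\begin{lemma}\label{reading}
\textup{(a)} Suppose that $d(i,j)=x_{i+H(j)}$ throughout an $n$-board with address $z$. Then its input satisfies $u_b=x_{z+\gamma(b)}$ for all $b<2^{n-1}$.

\textup{(b)} For every $n\ge1$ there is an $m$ such that every integer is the address of an $n$-board lying strictly between heights $0$ and $2^m$.
\end{lemma}

\begin{proof}
(a) Let $j$ be the bottom row. By~\eqref{free} we have to show that $H(j+\bar b)=H(j)+\gamma(b)$. This is trivial for $b=0$. Otherwise $4^n$ divides $j$ and $\bar b<4^{n-1}$, so in $j+\bar b$ the digits of $j$ and of $\bar b$ are separated by two zeros. Hence $H(j+\bar b)=H(j)+H(\bar b)$. The digits $2r+1$ and $2r+2$ of $\bar b$ are $b[r]$ and $b[r+1]$, so $H(\bar b)=\gamma(b)$.

(b) For $p\ge1$ let $j$ have the binary expansion $(10)^{p-1}\,01\,(00)^n$. It has the form $4^n(4q+1)$, so it is the bottom row of a horizontal series of $n$-boards. Also $H(j)=p$: there is one counted change to the left of each pair $10$ and one to the right of the pair $01$. The left sides of these boards fill a residue class modulo $4^{n+1}$. So the values $p=1,\ldots,4^{n+1}$ give all addresses, and we take $2^m$ above the corresponding boards.\qed
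\end{proof}

\section{Checking the forbidden words}

Fix an effectively closed subshift $S$ and an enumerable set $F$ of forbidden words that defines it. For a one-sided sequence $y=y_0y_1\ldots$ over $B$ put
\[
\hat y=y_{\gamma(0)}\,y_{\gamma(1)}\,y_{\gamma(2)}\ldots
\]
Since $\gamma$ is computable and onto, every letter of $y$ can be looked up in $\hat y$. So there is a deterministic Turing machine $T$ with one semi-infinite tape such that
\[
\text{$T$ halts on input $\hat y$}\quad\Longleftrightarrow\quad\text{$y$ begins with a word from $F$.}
\]
The head starts in cell $0$ and never falls off the tape, and halting means that no instruction applies. We insert four idle steps before each step of $T$. Then during the first $2^{n+1}$ steps the head stays in the cells $b<2^{n-1}$, those covered by Lemma~\ref{reading}(a).

We encode $T$ by the usual \emph{machine tiles}, with the tape going up and time going right. A tile is a quadruple of side labels (left, right, bottom, top), and a dot denotes the blank label. For each tape symbol $a$ and state $q$ we take
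\[
(a,\,a,\,\cdot,\,\cdot),\qquad(a,\,qa,\,q{\uparrow},\,\cdot),\qquad(a,\,qa,\,\cdot,\,q{\downarrow}).
\]
For each instruction $qa\mapsto q'a'$ we take
\[
(qa,\,a',\,\cdot,\,q'{\uparrow}),\qquad(qa,\,a',\,q'{\downarrow},\,\cdot)\qquad\text{or}\qquad(qa,\,q'a',\,\cdot,\,\cdot),
\]
according to whether the head moves up, moves down or stays. Suppose that the left side of a finite column spells a configuration of $T$ with the head below the top cell, and that both ends of the column are blank. Then the column can be tiled if and only if an instruction applies, and in that case its right side spells the next configuration.

A \emph{wire} is any tile over these labels whose opposite sides are equal. Our last two rules are the following.

\begin{description}
\item[(C1)] Active cells carry machine tiles and all other cells carry wires. Adjacent tiles match unless a wall separates them.
\item[(C2)] In an active cell, a top or bottom side that lies on a wall is blank. A left side that lies on a wall carries the letter $d$ of the cell, together with the initial state if the bottom side also lies on a wall.
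\end{description}

The wires join the active cells on the free rows and columns of an $n$-board into a $2^{n+1}\times2^{n+1}$ array, in which $T$ runs on the input of the board. Together with Lemma~\ref{reading}(a) this gives the following.

\begin{lemma}\label{run}
Consider an $n$-board with address $z$ in which all lines are standard, \textup{(F)} holds, and $d(i,j)=x_{i+H(j)}$. Let $y=x_zx_{z+1}\ldots$ The free rows and columns of this board can be tiled according to \textup{(C1)} and \textup{(C2)} if and only if $T$ makes at least $2^{n+1}$ steps on $\hat y$.\qed
\end{lemma}

Call a labeling of the plane \emph{valid} if it obeys (S1)--(S4), (F), (D), (C1) and (C2).

\begin{proposition}\label{rows}
The sequences of letters that appear in row $0$ of valid labelings are exactly the elements of $S$.
\end{proposition}

\begin{proof}
Suppose that row $0$ of a valid labeling is not in $S$. Then it has a right tail $y$ that begins with a forbidden word, so for some $n\ge1$ the machine halts on $\hat y$ in fewer than $2^{n+1}$ steps. Take $m\ge2n+2$ as in Lemma~\ref{reading}(b), and move the origin as in Lemma~\ref{skeleton}(b). By (D) the new row $0$, call it $x$, is a shift of the old one, so $y=x_zx_{z+1}\ldots$ for some $z$. Take an $n$-board with address $z$ between heights $0$ and $2^m$. The lines that meet it have level at most $2n+1<m$, so they are standard. The horizontal lines $1,\ldots,2^m-1$ are standard too, so $d(i,j)=x_{i+H(j)}$ in this board. This contradicts Lemma~\ref{run}.

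Conversely, let $x\in S$. Take a board $Q$ in the positive quadrant and make all its lines standard. Put $d(i,j)=x'_{i+H(j)}$, where $x'$ is any shift of $x$, and fill in the bits by (F). No tail of $x'$ begins with a forbidden word. So by Lemma~\ref{run} we can tile the free rows and columns of $Q$ and of each board inside it. These tilings do not interfere. Indeed, a segment of a row or column between two consecutive walls either is a free row or column of one board, or contains no active cell; in the latter case we let it carry an arbitrary constant label. Thus all the rules hold inside $Q$.

Choose $x'$ so that the middle row of $Q$ shows $x$ with $x_0$ in a central cell, and move this cell to the origin. As $Q$ grows, compactness gives a valid labeling of the plane with $x$ in row $0$.\qed
\end{proof}

\section{Final adjustments}\label{sec:final}

It remains to make the letters constant in columns. Let a letter of $A$ record all labels of a cell and of its four edges, and let $\pi\colon A\to B$ extract $d$. Valid labelings are then the $A$-configurations that satisfy some local rule $R_0$, with patterns of size $M\times M$, say. Each letter of $A$ in row $j$ determines the number $e_j$, since it records the sign and color of its bottom edge.

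For a configuration $C$ in which this number is constant along each row, define $h$ as in Section~\ref{sec:swing} and put
\[
C'(i,j)=C(i-h(j),\,j).
\]
This operation changes neither row $0$ nor the numbers $e_j$, so it is a bijection on the set of such configurations. Rule (D) for $C$ says exactly that $\pi$ is constant on the columns of $C'$. Next, the $M\times M$ pattern of $C$ with lower left cell $(i-h(j),j)$ consists of the letters
\[
C'(i+s+e_{j+1}+\cdots+e_{j+t},\ j+t),\qquad 0\le s,t<M.
\]
Since all $|e_j|\le1$, this pattern can be read from a $3M\times3M$ pattern of $C'$ around $(i,j)$, by a procedure that does not depend on $(i,j)$.

Let $R$ prohibit the $3M\times3M$ patterns that contain horizontal neighbors with different values of $e$, those that contain vertical neighbors with different values of $\pi$, and those from which our procedure reads a pattern prohibited by $R_0$. The configurations that satisfy $R$ are precisely the configurations $C'$ with $C$ valid. By Proposition~\ref{rows} we get $L(A,B,R,\pi)=S$, and Theorem~\ref{main} is proved.

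\section{Final remarks}

Only the machine tiles depend on the forbidden words, and $R$ can be computed from a program that enumerates them. Lines of infinite level may occur in a valid labeling, but we never had to examine them: one half of Proposition~\ref{rows} uses finitely many levels, and the other half uses compactness.

The price of this simplicity is speed. An $n$-board reads only about $n$ consecutive letters, and the board that Lemma~\ref{reading} provides for a given address may lie at a height doubly exponential in $n$. This does not matter for Theorem~\ref{main}, but the construction is not meant for questions about how quickly forbidden words are detected.

\end{document}
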